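\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Core}{\textnormal{\textsc{Core}}}
\newcommand{\Epoch}{\textnormal{\textsc{Epoch}}}

\title{Dynamic Asymmetric TSP with a Tight Trade-off\\
Between Approximation and Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymmetric traveling salesman problem under point insertions
and deletions. The algorithm keeps a tour of at most $n$ active points and
may change $r$ arcs per update. For $\log^{1+\varepsilon}n\le r\le n$, we
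show that the optimal approximation ratio is $\Theta(\log n/\log r)$. The
upper bound is deterministic, runs in polynomial time, bounds recourse in
the worst case, and does not depend on the aspect ratio. The lower bound
holds for randomized algorithms with amortized recourse and unlimited
computation. In particular, a constant ratio requires polynomial recourse,
whereas constant recourse suffices for symmetric distances. We obtain the
same trade-off for partitioning a dynamic partial order into chains.
\end{abstract}

\part{Overview and Main Results}

\section{Introduction}

In the asymmetric traveling salesman problem (ATSP), we are given points
with directed distances that satisfy the triangle inequality, and we seek
a cheapest cycle through all of them. In the dynamic version, points
arrive and depart, and a good tour must be available after each update.
The \emph{recourse} is the number of tour arcs that an update changes.

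For symmetric distances, very little recourse is needed. Megow, Skutella,
Verschae, and Wiese~\cite{MSVW16} maintain a constant-factor tour under
insertions with constant amortized recourse. Recent work handles
deletions and gives worst-case bounds~\cite{MBSK26,MS26}. These algorithms
walk around a slowly changing tree, and their guarantee deteriorates in
proportion to the asymmetry of the metric. In the static setting,
asymmetry costs only a constant factor~\cite{STV20}. This leaves the
question of whether ATSP also admits a constant ratio with constant, or
at least polylogarithmic, recourse.

We show that it does not. We also determine the best ratio, up to a
constant factor, for every recourse budget of at least
$\log^{1+\varepsilon}n$.

\subsection{Model and Main Results}

A \emph{directed metric} on a finite set $V$ is a function
$d:V\times V\to\mathbb Q_{\ge0}$ with $d(x,x)=0$ and
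$d(x,z)\le d(x,y)+d(y,z)$. A \emph{tour} on $P\subseteq V$ is a cyclic
order of $P$, identified with its set of arcs. It has no arcs if
$|P|\le1$. We write $d(T)$ for the cost of a tour and $\OPT(P)$ for the
least cost of a tour on $P$. Shortcutting shows that $\OPT$ is monotone
under inclusion and that $d(x,y)\le\OPT(P)$ for $x,y\in P$.

The active set starts as $P_0=\varnothing$. Update $t$ inserts or deletes
one point, producing a set $P_t$ of size at most a known bound $n$. The
algorithm sees the distances among active points and outputs a tour $T_t$
on $P_t$. Its recourse at time $t$ is $|T_t\mathbin\triangle T_{t-1}|$.

A randomized algorithm has \emph{ratio} $\rho\ge1$ if
$\E[d(T_t)]\le\rho\OPT(P_t)$ for every fixed update sequence and every
$t$. It has \emph{amortized recourse} $r$ if its expected total recourse
on every fixed sequence of $U$ updates is at most $rU$. It has
\emph{worst-case recourse} $r$ if no update changes more than $r$ arcs.
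We take $r$ to be a positive integer, and logarithms have base two.

\begin{theorem}[Dynamic ATSP]\label{thm:main}
Fix $\varepsilon>0$. For all sufficiently large $n$ and all $r$ with
$\log^{1+\varepsilon}n\le r\le n$, the optimal ratio for fully dynamic
ATSP with recourse $r$ is
\[
 \Theta\!\left(\frac{\log n}{\log r}\right).
\]
This holds for worst-case and for amortized recourse, and for
deterministic and for randomized algorithms. The hidden constants depend
only on $\varepsilon$.
\end{theorem}

The theorem combines the following two bounds.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $b\ge2$ and $L\ge1$ be integers with $b^L\ge n$. A deterministic
algorithm maintains a tour with ratio $O(L)$ and worst-case recourse
$30bL+3$, using polynomial time per update.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $L\ge1$ be an integer and let $n\ge(1100\,r^2L^7)^L$. There is a
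directed metric on at most $n$ points, with all nonzero distances in
$\{1,n\}$, on which every randomized algorithm with amortized recourse
$r$ has ratio greater than $L/24$. For worst-case recourse $r$, the same
conclusion holds under insertions alone.
\end{theorem}

The lower bound allows the algorithm to know the whole metric in advance.
By the two theorems, the optimal recourse for every sufficiently large
constant ratio $\rho$ is $n^{\Theta(1/\rho)}$. With recourse $\log^2n$,
or any larger fixed power of $\log n$, the optimal ratio is
$\Theta(\log n/\log\log n)$.

Theorem~\ref{thm:lower} does not cover the setting of~\cite{MSVW16}, in
which points only arrive and recourse is amortized. A variant of the
construction rules out a constant ratio with constant recourse there as
well.

\begin{theorem}[Insertions with amortized recourse]\label{thm:insert}
For sufficiently large $n$, every randomized algorithm with amortized
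recourse $r$ for insertion-only ATSP has ratio
$\Omega\bigl(\log\log n/(\log r+\log\log\log n)\bigr)$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Metric & Updates & Ratio & Recourse\\
\midrule
\cite{MSVW16} & symmetric & insertions & $2+\varepsilon$
 & $O_\varepsilon(1)$, amortized\\
\cite{MS26} & asymmetry $\lambda$ & fully dynamic & $O(\lambda)$
 & $O(1)$, worst case\\
This paper & directed & fully dynamic & $O(\log n/\log r)$
 & $r$, worst case\\
This paper & directed & fully dynamic & $\Omega(\log n/\log r)$
 & $r$, amortized\\
This paper & directed & insertions & $\Omega(\log n/\log r)$
 & $r$, worst case\\
\bottomrule
\end{tabular}
\caption{Guarantees for dynamic tours. Asymmetry $\lambda$ means that
$d(x,y)\le\lambda d(y,x)$ for all $x,y$. The last three rows assume
$\log^{1+\varepsilon}n\le r\le n$.}
\end{table}

\subsection{Main Technical Ingredients}

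\paragraph{Tours that tolerate deletions.}
One deletion can reduce the optimum by an arbitrary factor. We therefore
compare a tour with the smallest optimum that $h$ deletions could
produce. A tour that omits $2h$ points can meet this benchmark within a
constant factor (Lemma~\ref{lem:core}). It then remains good for $h$
updates, which is enough time to replace it one point at a time.

\paragraph{Forcing changes far from the new points.}
The main difficulty is the lower bound. A new point can be spliced into
an existing tour, so adding a batch of points need not add to the cost.
We construct batches for which cheap splicing would require changing far
more arcs than the batch has points. The obstruction is a counting
argument about displacement in a grid (Lemma~\ref{lem:window}). We nest
$L$ such obstructions so that their costs add, while each multiplies the
number of points by only $\operatorname{poly}(r,L)$.

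\paragraph{Organization.}
Section~\ref{sec:overview} outlines the five steps of the proof, and
Part~II carries them out. Steps~1 and~2 give the algorithm, and
Steps~3--5 give the lower bound. Part~III treats insertion-only sequences
and chain partitions.

\subsection{Relation to Earlier Work}

Imase and Waxman~\cite{IW91} introduced recourse for Steiner trees.
Constant recourse was achieved for insertions in~\cite{MSVW16,GGK16} and
for mixed updates in~\cite{GK14,MBSK26}. The closest work is that of
Maharjan and Sharma~\cite{MS26} on dynamic directed Steiner trees and
strongly connected Steiner subgraphs. They maintain directed cycles with
ratio $O(\lambda)$ in metrics of asymmetry $\lambda$. They also prove
recourse lower bounds for the Steiner problems, using expensive hubs
shared by many terminals. Those bounds concern a different objective,
since a tour pays for every traversal of an arc. We know of no earlier
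bounds for tours in unrestricted directed metrics beyond those that
follow from standard rebuilding.

The first constant-factor approximation for static ATSP is due to
Svensson, Tarnawski, and V\'egh~\cite{STV20}, with improvements
in~\cite{TV22,Vyg26,HY26}. Our static subroutine combines it with
threshold rounding~\cite{BGSW93} and with directed splitting-off, as used
for partial tours by Nagarajan and Ravi~\cite{NR11}.

Our algorithm adapts known dynamic techniques. The hierarchy of
rebuilding periods goes back to Bentley and Saxe~\cite{BS80} and to
Overmars and van Leeuwen~\cite{OvL81}. Related schedules give worst-case
recourse for set cover~\cite{BCP25} and directed Steiner
problems~\cite{MS26}. For $k$-median, Bhattacharya, Costa, and
Farokhnejad~\cite{BCF25} keep a solution valid for many updates by
comparing it with a relaxed optimum. Fan~\cite{Fan26} migrates between
such solutions, called protected cores, before they expire. We use both
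ideas, with omitted points in the role of spare centers.

Online chain partitioning without recourse is surveyed in~\cite{BFK12}.
Barba et al.~\cite{BCK19} give trade-offs between colors and recolorings
for general graphs. Our Corollary~\ref{cor:chains} shows that a
logarithmic trade-off is unavoidable already for incomparability graphs
under vertex updates.

\section{Proof Overview}\label{sec:overview}

\subsection{Steps 1 and 2: The Algorithm}

We cover the active points by $L$ partial tours, called cores. The core
at level $i$ is rebuilt every $b^i$ updates and tolerates about $2b^i$
deletions. It passes the points that it omits to the next lower level.
Each level thus handles $O(b^{i+1})$ points.

A replaced core remains valid for one more period. During that period we
move $O(b)$ of its points per update into current cores. At any time the
output is a concatenation of at most $2L$ paths, each of cost $O(\OPT)$.

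\subsection{Steps 3--5: The Lower Bound}

The hard metric comes from a partial order. Moving up in the order is
cheap and every other move is expensive. A tour is then a partition into
chains, and its cost is essentially the number of chains.

\paragraph{One level.}
Consider a grid with $N$ layers and $R$ positions per layer. From one
layer to the next, a chain may stay in place or advance by one position.
The adversary picks a random window of $\ell$ consecutive layers. In this
window it inserts a \emph{gate} at every $m$-th position. Between two
gates in different layers, a chain must advance by at least $m$. Covering
the gates with few chains therefore requires $m$ advances per gate.

A chain can make these advances in two ways. It can use \emph{short}
arcs, each spanning one layer, or \emph{long} arcs, which skip layers.
Short advancing arcs cannot be prepared beforehand, because a chain
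advances at most $R$ times in total and $R\ll N$. They cannot be created
afterwards either, because the gates pay for only $r\ll m$ changes each.
So many chains must use long arcs.

\paragraph{Many levels.}
We replace each layer by a copy of the construction with one level
fewer. A long arc now skips a whole copy, so its chain does not help to
cover that copy. At a random location, each of the $L$ levels therefore
occupies its own set of chains. An optimal solution knows all the windows
and serves all levels with one set.

\paragraph{Amortization.}
An algorithm could save up recourse while large batches are inserted.
To prevent this, we redraw the smaller batches more often, so that all
levels receive the same number of updates.

\part{The Five-Step Proof}

\section{Step 1: Cores That Tolerate Deletions}

This step supplies the static subroutine. For a point set $X$ and an
integer $h\ge0$, define
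\[
 \OPT_h(X)=\min\{\OPT(X\setminus D):D\subseteq X,\ |D|\le h\}.
\]
We use two published results. Here $\delta^+(S)$ is the set of arcs
leaving $S$.

\begin{lemma}[LP-relative approximation {\cite{STV20}}]\label{lem:stv}
There are an absolute constant $\gamma$ and a deterministic
polynomial-time algorithm with the following guarantee. Given a directed
metric on a set $C$, it returns a tour of cost at most
$\gamma\sum_a d(a)z_a$ for every nonnegative circulation $z$ on $C$ that
satisfies $z(\delta^+(S))\ge1$ for all $\varnothing\ne S\subsetneq C$.
\end{lemma}

\begin{lemma}[Splitting-off {\cite{Fra89,Jac88}}]\label{lem:split}
Let $v$ be a vertex of a directed multigraph in which every vertex has
equal indegree and outdegree. The arcs entering $v$ can be paired with
those leaving $v$ so that the following holds. Replacing each pair
$(x,v),(v,y)$ by $(x,y)$ preserves the maximum number of arc-disjoint
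paths between any two vertices other than $v$.
\end{lemma}

Put $\alpha=2\gamma$.

\begin{lemma}[Computing a core]\label{lem:core}
A deterministic polynomial-time procedure $\Core(X,h)$ returns a set
$C\subseteq X$ with $|X\setminus C|\le2h$ and a tour on $C$ of cost at
most $\alpha\OPT_h(X)$.
\end{lemma}
\begin{proof}
If $|X|\le h+1$, return any subset of size $\min\{1,|X|\}$. Otherwise,
for each $o\in X$, minimize $\sum_a d(a)z_a$ over nonnegative
circulations $z$ on $X$ and vectors $y\in[0,1]^X$ subject to
\[
 y_o=1,\qquad \sum_{v\in X}(1-y_v)\le h,\qquad
 z(\delta^+(S))\ge y_v\quad(v\in S\subseteq X\setminus\{o\}).
\]
Minimum cuts separate the last constraints. Keep the root $o$ and the
solution $(z,y)$ of least value. A tour attaining $\OPT_h(X)$ is feasible
for any root that it visits, so this value is at most $\OPT_h(X)$.

Let $C=\{v:y_v\ge1/2\}$. Then $o\in C$ and $|X\setminus C|\le2h$. A
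circulation has equal values in the two directions of a cut. Hence
$z(\delta^+(S))\ge1/2$ for every set $S$ that separates two points of
$C$.

Choose a positive integer $M$ for which $2Mz$ is integral. The
multigraph $2Mz$ has $M$ arc-disjoint paths from any point of $C$ to any
other. Split off all vertices outside $C$ by Lemma~\ref{lem:split}, and
discard loops. By the triangle inequality, the cost does not increase.
Dividing by $M$ gives a circulation on $C$ as in Lemma~\ref{lem:stv}, of
cost at most $2\OPT_h(X)$. We therefore run that algorithm on $C$. The
multigraph is needed only for the analysis.
\end{proof}

We cut the returned tour at an arbitrary point and store the core as a
list.

\begin{lemma}[Validity after deletions]\label{lem:valid}
Let $C=\Core(X,h)$ and suppose $|X\setminus P|\le h$. Every sublist of
$C$, viewed as a path, costs at most $\alpha\OPT(P)$.
\end{lemma}
\begin{proof}
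By shortcutting, it costs at most
$\alpha\OPT_h(X)\le\alpha\OPT(X\cap P)\le\alpha\OPT(P)$.
\end{proof}

\section{Step 2: Rebuilding with Worst-Case Recourse}

We now arrange cores in levels $0,\ldots,L-1$. Level $i$ has tolerance
$h_i=2(b^i-1)$. It stores a \emph{current} core $C_i$ and a
\emph{retiring} core, both initially empty. The list of a core never
changes and may contain inactive points.

Every active point is \emph{assigned} to one stored core that contains
it. The output tour visits the stored cores in order of creation. Within
each core, it visits the assigned points in list order. Creating or
discarding a core with no assigned points does not alter the tour.

\paragraph{Processing update $t$.}
\begin{enumerate}
\item If a point is deleted, cancel its assignment.
\item For $i=L-1,\ldots,0$, if $b^i$ divides $t$, discard the retiring
core of level $i$, let the current core retire, and set
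\[
 X_i=P_t\setminus\bigcup_{j>i}C_j,\qquad C_i=\Core(X_i,h_i).
\]
\item If a point is inserted, assign it to a current core containing it.
\item From each retiring core, reassign $5b$ points, or all of them if
fewer remain, to current cores containing them.
\end{enumerate}

Level $0$ is rebuilt at every update, and $h_0=0$ gives $C_0=X_0$. The
current cores therefore cover $P_t$, so the last two operations are
possible. The next lemma shows that a discarded core has no assigned
points.

\begin{lemma}[Sizes and lifetimes]\label{lem:life}
A level-$i$ core has at most $5b^{i+1}$ points. If it is built at time
$t_0$, it has no assigned points once update $t_0+h_i+1$ is complete.
\end{lemma}
\begin{proof}
For $i=L-1$, the size is at most $n\le b^L$. For $i<L-1$, let
$t'\le t_0$ be the latest multiple of $b^{i+1}$. The current cores above
level $i$ have not changed since update $t'$. A point of $X_i$ that was
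active at time $t'$ thus lies in $X_{i+1}\setminus C_{i+1}$. There are at
most $2h_{i+1}\le4b^{i+1}$ such points. Fewer than $b^{i+1}$ points were
inserted after $t'$, which proves the size bound.

The core retires at time $t_0+b^i$ and receives no points afterwards.
The $b^i$ updates from $t_0+b^i$ through $t_0+2b^i-1=t_0+h_i+1$ can
reassign $5b^{i+1}$ points in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:life}, a level-$i$ core that contributes to $T_t$ was
built at most $h_i$ updates earlier. At most $h_i$ points of its input
are missing from $P_t$. By Lemma~\ref{lem:valid}, its assigned points
form a path of cost at most $\alpha\OPT(P_t)$. There are at most $2L$
such paths, and each arc joining two of them costs at most $\OPT(P_t)$.
Hence $d(T_t)\le2L(\alpha+1)\OPT(P_t)$.

Inserting a point into a cyclic order, or removing one, changes at most
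three arcs. A reassignment changes at most six. An update makes at most
$5bL$ reassignments, so its recourse is at most $30bL+3$.
\end{proof}

\section{Step 3: The Hard Metric}

We turn to the lower bound. This step defines the instance and shows
that its optimum is small for every choice of windows.

\subsection{Tours and Chains}

Let $\prec$ be a strict partial order on at most $n$ points. For
$x\ne y$, set $d(x,y)=1$ if $x\prec y$ and $d(x,y)=n$ otherwise.
Transitivity gives the triangle inequality.

An arc $(x,y)$ with $x\prec y$ is a \emph{link}. The links of a tour $T$
form vertex-disjoint paths, possibly single points, which we call the
\emph{chains of $T$}. Let $W(T)$ be their number.

\begin{lemma}[Counting chains]\label{lem:chains}
If $P_t$ can be covered by $c$ chains of $\prec$, an algorithm with ratio
$\rho$ satisfies $\E[W(T_t)]\le\rho(c+1)$.
\end{lemma}
\begin{proof}
Assume $|P_t|\ge2$, since otherwise $W(T_t)\le1$. The order is acyclic,
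so exactly $W(T_t)$ arcs of $T_t$ are not links. Thus
$d(T_t)\ge nW(T_t)$. Concatenating $c$ chains gives
$\OPT(P_t)\le nc+n$.
\end{proof}

\subsection{Layers, Moves, and Gates}\label{sec:layers}

Given $r$ and $L$, put
\begin{equation}\label{eq:param}
 m=32rL,\quad \ell=mL,\quad R=\ell L,\quad K=L^2,\quad
 N=K\ell+1,\quad w=R^L.
\end{equation}

The \emph{layers} are the integers $0,\ldots,N^L-1$. We write them in
base $N$ and number the digits $1,\ldots,L$ from the least significant.
For $\sigma\ge1$, \emph{step} $\sigma$ leads from layer $\sigma-1$ to
layer $\sigma$. Its \emph{level} is the position of the lowest nonzero
digit of $\sigma$, and its \emph{index} is the value of that digit.

A \emph{$j$-block} is a maximal set of layers that agree in digits
$j+1,\ldots,L$. The steps between layers of a $j$-block have level at
most $j$. Exactly $N-1$ of them have level $j$, one for each index, and
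consecutive ones differ by $N^{j-1}$. We divide the indices
$1,\ldots,N-1$ into intervals $I_1,\ldots,I_K$ of length $\ell$, called
\emph{windows}.

A \emph{position} is a vector in $\mathbb Z^L$. A \emph{move} at a
level-$j$ step takes a position $p$ to any position $p'$ with
\[
 p'_j\in\{p_j,p_j+1\},\qquad p'_i=p_i\quad(i>j).
\]
Coordinates below $j$ may change arbitrarily. The move is
\emph{advancing} if $p'_j=p_j+1$.

\begin{definition}[Gates and their order]
A \emph{gate of level $j$} is a pair $(\sigma,p)$, where $\sigma$ is a
level-$j$ step, $p\in\{1,\ldots,R\}^L$, and $m$ divides $p_j$. It lies in
layer $\sigma$. We set $(\sigma,p)\prec(\sigma',p')$ if $\sigma<\sigma'$
and $p$ can be taken to $p'$ by one move at each of the steps
$\sigma+1,\ldots,\sigma'$, with the last move advancing.
\end{definition}

Concatenating sequences of moves shows that $\prec$ is transitive. The
point set $V$ consists of all gates. Since $N\le33rL^4$ and $R=32rL^3$,
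\[
 |V|\le(NR)^L\le(1100\,r^2L^7)^L\le n.
\]
For a gate $x$, we write $\sigma(x)$ for its layer and $p(x)$ for its
position. Each step has $w/m$ gates. The \emph{batch} $G_j(k)$ consists
of all gates at level-$j$ steps with index in $I_k$. Its size is
\begin{equation}\label{eq:size}
 s_j=N^{L-j}\,\ell\,w/m.
\end{equation}

\begin{lemma}[Small width]\label{lem:width}
For any $k_1,\ldots,k_L$, the set $G_1(k_1)\cup\cdots\cup G_L(k_L)$ can
be covered by at most $3w-1$ chains.
\end{lemma}
\begin{proof}
For a layer $\tau$, let $f_j(\tau)$ count the level-$j$ steps
$\sigma\le\tau$ that lie in the $j$-block of $\tau$ and have index in
$I_{k_j}$. Then $0\le f_j(\tau)\le\ell$. At a level-$j$ step, $f_i$ is
unchanged for $i>j$. The value $f_j$ increases by one if the index lies
in $I_{k_j}$, and is unchanged otherwise.

For each $q\in\{1-\ell,\ldots,R\}^L$, the trajectory
$\tau\mapsto q+f(\tau)$ is therefore a sequence of moves. It advances at
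every step that carries a gate of the given set. The gates of this set
that lie on the trajectory thus form a chain. A gate $(\sigma,p)$ lies on
the trajectory with $q=p-f(\sigma)$. The number of trajectories is
$(R+\ell)^L=(1+1/L)^Lw\le ew\le3w-1$.
\end{proof}

\section{Step 4: Gates Force Long Links}

We now prove two inequalities that hold for every tour. The first says
that a batch requires many advances. The second says that long links of
different levels occupy different chains.

A link $(x,y)$ \emph{crosses} step $\sigma$ if
$\sigma(x)<\sigma\le\sigma(y)$. It is a \emph{$j$-link} if the highest
level among the steps that it crosses is $j$. Both ends of a $j$-link lie
in one $j$-block. Layers increase along a chain, so at most one link of a
chain crosses any given step.

\begin{lemma}[Displacement]\label{lem:disp}
Let $x\prec y$ lie in one $j$-block, and let $(x,y)$ cross $c$ steps of
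level $j$. Then $0\le p_j(y)-p_j(x)\le c$. If $x$ and $y$ both have
level $j$, then $p_j(y)-p_j(x)\ge m$.
\end{lemma}
\begin{proof}
Take a sequence of moves witnessing $x\prec y$. All of its steps have
level at most $j$. Those of level $j$ increase coordinate $j$ by zero or
one, and the others preserve it. If $y$ has level $j$, the last move
increases coordinate $j$. If $x$ also has level $j$, the total increase
is a positive multiple of $m$.
\end{proof}

For a tour $T$ and a level-$j$ step $\sigma$, we count two kinds of
links.
\begin{itemize}
\item $A_T(\sigma)$ is the number of $j$-links of $T$ that cross
$\sigma$, cross no other level-$j$ step, and increase coordinate $j$.
These are the short advancing links.
\item $\Lambda_T(\sigma)$ is the number of $j$-links of $T$ that cross
both $\sigma$ and $\sigma+N^{j-1}$. These are the long links.
\end{itemize}
Whether a link is counted depends only on its two ends and on $\sigma$.

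\begin{lemma}[Advances in a window]\label{lem:window}
Let $T$ be a tour on a set containing $G_j(k)$. Let $\Sigma$ consist of
the $\ell$ level-$j$ steps of one $j$-block whose index lies in $I_k$.
Then
\[
 \frac1\ell\sum_{\sigma\in\Sigma}
 \bigl(A_T(\sigma)+2\Lambda_T(\sigma)\bigr)\ge w-\frac{W(T)}L.
\]
\end{lemma}
\begin{proof}
The steps of $\Sigma$ carry $\ell w/m$ gates, all of which are visited.
Consider a chain of $T$ that contains $g\ge1$ of them, and take its
subpath from the first to the last. This subpath stays in the block, and
every level-$j$ step that it crosses belongs to $\Sigma$. By
Lemma~\ref{lem:disp}, coordinate $j$ increases along it by at least
$m(g-1)$. Summing over chains, the total increase is at least
$\ell w-mW(T)$.

Now let a link of one of these subpaths cross $c$ steps of level $j$. If
$c=0$, it contributes no increase. If $c=1$, it contributes at most one,
and is counted by $A_T$ when it does. If $c\ge2$, it contributes at most
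$c\le2(c-1)$, and is counted by $\Lambda_T$ at $c-1$ steps of $\Sigma$.
The sum in the statement is thus at least $\ell w-mW(T)$. Divide by
$\ell=mL$.
\end{proof}

Let $\tau$ be a layer with no zero digit. Setting its digits
$1,\ldots,j-1$ to zero gives a level-$j$ step, which we denote by
$\sigma_j(\tau)$.

\begin{lemma}[Levels add]\label{lem:stack}
For every tour $T$ and every such $\tau$,
$W(T)\ge\sum_{j=1}^L\Lambda_T(\sigma_j(\tau))$.
\end{lemma}
\begin{proof}
We have $\sigma_j(\tau)<\tau+1\le\sigma_j(\tau)+N^{j-1}$, so every
counted link crosses step $\tau+1$. Links counted for different $j$ are
distinct, because a link is a $j$-link for only one $j$. Each chain has
at most one link crossing $\tau+1$.
\end{proof}

It remains to show that an algorithm with small recourse has few short
advancing links in the active windows.

\section{Step 5: The Update Sequence and the Lower Bound}\label{sec:seq}

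The update sequence consists of $N$ consecutive calls to $\Epoch(1)$.
The procedure $\Epoch(j)$ does the following.
\begin{enumerate}
\item Draw $k\in\{1,\ldots,K\}$ uniformly, independently of all other
draws.
\item Insert the gates of $G_j(k)$ in a fixed order.
\item If $j<L$, call $\Epoch(j+1)$ a total of $N$ times.
\item Delete the gates of $G_j(k)$.
\end{enumerate}
The sequence does not depend on the algorithm, and the start and end
times of the epochs do not depend on the draws. There are $N^j$ epochs of
level $j$. By~\eqref{eq:size}, the product $N^js_j$ is the same for all
$j$. The number of updates is therefore $U=2LN^js_j$ for every $j$.

\begin{proposition}[Many chains]\label{prop:many}
On this random sequence, every algorithm with amortized recourse $r$ has
$\E[W(T_t)]>Lw/8$ at some time $t$.
\end{proposition}

We prove the proposition by contradiction. Assume that
\begin{equation}\label{eq:assume}
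 \E[W(T_t)]\le Lw/8\qquad\text{for all }t.
\end{equation}

\paragraph{A random time and a random layer.}
For the analysis, choose a level-$L$ epoch $e_L$ uniformly and
independently of everything else. Let $e_j$ be the level-$j$ epoch that
contains it, and let $k_j$ be the draw of $e_j$. Let $T^{(j)}$ be the
tour just before $e_j$ starts. Let $T^*=T^{(L+1)}$ be the tour just after
$e_L$ has inserted its batch. All these tours satisfy the bound
in~\eqref{eq:assume}.

The updates between $T^{(j)}$ and $T^{(j+1)}$ belong to $e_j$, which is
uniform among $N^j$ disjoint epochs. Hence
\begin{equation}\label{eq:budget}
 \E\bigl[|T^{(j+1)}\setminus T^{(j)}|\bigr]\le rU/N^j=2rLs_j.
\end{equation}

Next choose a layer $\tau$ by drawing digit $j$ uniformly from $I_{k_j}$,
independently for each $j$. Abbreviate $\sigma_j=\sigma_j(\tau)$. We will
use the following observation. Condition on $e_L$ and on the execution up
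to $T^{(h)}$. Then the digits of $\tau$ are independent. Digit $i$ is
uniform on $I_{k_i}$ for $i<h$. It is uniform on $\{1,\ldots,N-1\}$ for
$i\ge h$, because $k_i$ has not yet been drawn.

\begin{lemma}[Few short links]\label{lem:short}
Under~\eqref{eq:assume}, $\E[A_{T^*}(\sigma_j)]\le3w/8$ for every $j$.
\end{lemma}
\begin{proof}
Every link of $T^*$ belongs to $T^{(j)}$ or to
$T^{(h+1)}\setminus T^{(h)}$ for some $h$ with $j\le h\le L$.

\emph{Old links.} Inside a $j$-block, coordinate $j$ is nondecreasing
along a chain and takes values in $\{1,\ldots,R\}$. The values
$A_{T^{(j)}}(\sigma)$ over the $N-1$ level-$j$ steps of a block thus sum
to at most $R\,W(T^{(j)})$. Given $T^{(j)}$ and the block of $\sigma_j$,
the step $\sigma_j$ is uniform among these steps. Since $R/(N-1)=1/L$,
\[
 \E[A_{T^{(j)}}(\sigma_j)]\le\E[W(T^{(j)})]/L\le w/8.
\]

\emph{New links.} Fix $h\ge j$, and condition on $e_L$ and the execution
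up to $T^{(h+1)}$. An arc of $T^{(h+1)}\setminus T^{(h)}$ is a short
advancing link for at most one level-$j$ step. The step $\sigma_j$
determines digits $j,\ldots,L$ of $\tau$. It equals any given step with
probability at most
\[
 \frac1{\ell^{\,h-j+1}(N-1)^{L-h}}
 \le\frac2{\ell^{\,h-j+1}N^{L-h}}
 =\frac2{\ell^{\,h-j}}\cdot\frac w{ms_h}.
\]
Here we used~\eqref{eq:size} and $(N/(N-1))^L\le2$, which follows from
$N-1\ge2L$. By~\eqref{eq:budget}, the expected contribution of all new
links is at most
\[
 \sum_{h=j}^L2rLs_h\cdot\frac2{\ell^{\,h-j}}\cdot\frac w{ms_h}
 \le\frac{8rLw}m=\frac w4.
\]
Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
The tour $T^*$ visits $G_j(k_j)$ for every $j$. Condition on $e_L$, on
the execution up to $T^*$, and on the digits of $\tau$ above $j$. Then
$\sigma_j$ is uniform on a set $\Sigma$ as in Lemma~\ref{lem:window}.
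That lemma and~\eqref{eq:assume} give
\[
 \E\bigl[A_{T^*}(\sigma_j)+2\Lambda_{T^*}(\sigma_j)\bigr]
 \ge w-\E[W(T^*)]/L\ge7w/8.
\]
By Lemma~\ref{lem:short}, $\E[\Lambda_{T^*}(\sigma_j)]\ge w/4$.
Lemma~\ref{lem:stack} now gives $\E[W(T^*)]\ge Lw/4$, which
contradicts~\eqref{eq:assume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The active set always lies in a union of one batch per level. By
Lemmas~\ref{lem:chains} and~\ref{lem:width}, an algorithm with ratio
$\rho$ has $\E[W(T_t)]\le3\rho w$ at all times.
Proposition~\ref{prop:many} yields $\rho>L/24$.

For worst-case recourse, draw $k_1,\ldots,k_L$ independently and
uniformly, and insert $G_1(k_1),\ldots,G_L(k_L)$ in this order. Let
$T^{(j)}$ be the tour before the $j$-th batch, and let $T^{(L+1)}$ be the
final tour. Then $|T^{(j+1)}\setminus T^{(j)}|\le rs_j$,
so~\eqref{eq:budget} holds. The rest of the argument is unchanged.
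\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, take $b=\lfloor r/(33\lceil\log n\rceil)\rfloor$ and
$L=\lceil\log n/\log b\rceil$. For large $n$, the assumption
$r\ge\log^{1+\varepsilon}n$ gives $b\ge2$ and $\log b=\Omega(\log r)$.
Theorem~\ref{thm:upper} has ratio $O(\log n/\log r)$ and recourse at most
$33bL\le r$.

For the lower bound, take
$L=\lfloor\log n/\log(1100\,r^2\log^7n)\rfloor$. Since $L\le\log n$,
Theorem~\ref{thm:lower} applies whenever $L\ge1$. The ratio is thus at
least $\max\{1,L/24\}$. This is $\Omega(\log n/\log r)$ because
$\log\log n\le\log r$.
\end{proof}

\part{Extensions}

\section{Insertions with Amortized Recourse}

Deletions were used only to make room for the next batch of the same
level. We can keep all batches if each epoch has its own coordinates.
This makes the instance much larger, which explains the weaker bound. In
this section, the distances of a point are revealed when it arrives.

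\begin{proof}[Proof of Theorem~\ref{thm:insert}]
\emph{The instance.} Keep $m=32rL$ and $\ell=mL$, and set $N=\ell+1$.
Define layers, steps, and blocks as in Section~\ref{sec:layers}. Use the
same tree of epochs as in Section~\ref{sec:seq}, without deletions. It
has at most $2N^L$ epochs.

Each epoch $e$ owns $L$ counters $(e,1),\ldots,(e,L)$ with values in
$\mathbb Z_m$. A position assigns a value to every counter. Let $w$ be
the number of positions, so that $w\le m^{2LN^L}$. A move at a level-$j$
step increments exactly one counter of each level-$j$ epoch and changes
nothing else.

When a level-$j$ epoch $e$ starts, it draws $k_e\in\{1,\ldots,L\}$
uniformly. It inserts a gate $(e,\sigma,p)$ for every level-$j$ step
$\sigma$ and every position $p$ in which counter $(e,k_e)$ is zero. The
batch size is again given by~\eqref{eq:size}. We set
$(e,\sigma,p)\prec(e',\sigma',p')$ in two cases.
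\begin{enumerate}
\item[(a)] $(\sigma,p)=(\sigma',p')$, and $e$ starts after $e'$.
\item[(b)] $\sigma<\sigma'$, and some sequence of moves at steps
$\sigma+1,\ldots,\sigma'$ takes $p$ to $p'$. Moreover, its last move
increments $(f,k_f)$ for every epoch $f$ that has the same level as $e'$
and starts no later than $e'$.
\end{enumerate}
The condition on the last move is stronger for later epochs, so (b)
followed by (a) gives (b). The other cases of transitivity are immediate.
Distances among inserted gates do not depend on future draws.

Consider the $w$ trajectories that always increment the counters
$(f,k_f)$. Together they occupy every position in every layer, and the
gates on each one form a chain. By Lemma~\ref{lem:chains}, an algorithm
with ratio at most $L/24$ satisfies~\eqref{eq:assume}. We show that this
is impossible.

\emph{Advances.} Define $e_j$, $T^{(j)}$, and $T^*$ as before. Choose
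$\tau$ uniformly among the layers with no zero digit, independently of
everything else. Call $(e_j,k_{e_j})$ the \emph{selected counter} of
level $j$. In the definition of $A_T(\sigma)$, replace ``increase
coordinate $j$'' by ``have ends that differ in the selected counter of
level $j$.'' Links of type~(a) cross no step, and Lemma~\ref{lem:stack}
is unaffected.

Fix a witnessing sequence of moves for every type-(b) link of $T^*$. At
the time of $T^*$, no level-$j$ epoch has started after $e_j$. A link
entering a gate of $e_j$ therefore has type~(b), and its last move
increments the selected counter. This counter is zero at every gate of
$e_j$. Between two such gates on a chain, it is thus incremented at least
$m$ times. A link crossing $c$ steps of level $j$ increments it at most
$c$ times. Counting increments as in Lemma~\ref{lem:window}, with
$\Sigma$ consisting of all $\ell$ level-$j$ steps of a block, gives
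\[
 \E\bigl[A_{T^*}(\sigma_j)+2\Lambda_{T^*}(\sigma_j)\bigr]\ge7w/8.
\]

\emph{Old links.} At most $W(T^{(j)})$ links of $T^{(j)}$ cross
$\sigma_j$. If such a link crosses no other level-$j$ step, its ends
differ in exactly one counter of $e_j$. Given $e_L$, the draw $k_{e_j}$
is independent of $T^{(j)}$ and $\tau$. Old links therefore contribute at
most $\E[W(T^{(j)})]/L\le w/8$ to $\E[A_{T^*}(\sigma_j)]$.

\emph{New links.} There are $LN^js_j$ updates in total. Averaging over
the level-$j$ epochs gives $\E[|T^*\setminus T^{(j)}|]\le rLs_j$. The
step $\sigma_j$ is uniform among
$\ell(N-1)^{L-j}\ge\ell N^{L-j}/2$ steps, independently of the execution.
New links thus contribute at most $2rLw/m\le w/8$.

It follows that $\E[\Lambda_{T^*}(\sigma_j)]\ge w/4$ for every $j$.
Lemma~\ref{lem:stack} then contradicts~\eqref{eq:assume}, so the ratio
exceeds $L/24$.

\emph{Size.} The instance has $L^2N^Lw$ points. The double logarithm of
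this number is $O(L\log(2rL))$. Choosing the largest $L$ for which the
instance has at most $n$ points proves the theorem. If there is no such
$L$, the claimed bound is trivial.
\end{proof}

\section{Dynamic Chain Partitions}

By Dilworth's theorem~\cite{Dil50}, a finite partial order can be
partitioned into as many chains as its \emph{width}, the largest size of
an antichain. In the dynamic problem, elements are inserted and deleted,
and the algorithm colors the active elements so that each color class is
a chain. The ratio compares the number of colors in use with the current
width. The recourse is the number of recolored elements.

\begin{corollary}[Dynamic chain partitioning]\label{cor:chains}
Theorem~\ref{thm:main} also holds for chain partitions of a dynamic
partial order with at most $n$ active elements.
\end{corollary}
\begin{proof}
For the upper bound, let $\Core(X,h)$ return the fewest chains that cover
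all but at most $h$ elements of $X$. They can be computed by minimum-cost
flow~\cite{Fra80}. If $|X\setminus P|\le h$, their number is at most the
width of $P$. Give each chain a new color and run the algorithm of
Step~2, coloring each element according to its assigned core. The number
of colors is at most $2L$ times the current width, and each update
recolors at most $5bL$ elements.

For the lower bound, turn a coloring into a tour. List the color classes
in a fixed order of the colors, and list each class in increasing order.
Then $W(T_t)$ is at most the number of colors. An update with $q$
recolorings changes at most $6q+3$ arcs, so the tour has amortized
recourse at most $9r$. Apply Proposition~\ref{prop:many} with $9r$ in
place of $r$. The expected number of colors exceeds $Lw/8$ at some time,
while the width is below $3w$ by Lemma~\ref{lem:width}. In both
directions, choose the parameters as in the proof of
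Theorem~\ref{thm:main}.
\end{proof}

\section*{Concluding Remarks}

The two bounds match for the same reason. The algorithm keeps a separate
path for each frequency of rebuilding. The lower bound shows that, in a
directed metric, batches that change at sufficiently different
frequencies cannot share their paths.

Two cases are not settled here. First, for
$r<\log^{1+\varepsilon}n$, Theorem~\ref{thm:lower} still gives ratio
$\Omega(\log n/\log\log n)$, but we have no matching algorithm.
Theorem~\ref{thm:upper} gives ratio $O(\log n)$ with recourse
$O(\log n)$, and we do not know whether a polylogarithmic ratio is
possible with constant recourse. Second, under insertions alone,
Theorem~\ref{thm:insert} leaves room for a constant ratio with
polylogarithmic amortized recourse. By Theorem~\ref{thm:lower}, such an
algorithm could not be given polylogarithmic worst-case recourse. We have
made no attempt to optimize the constants or the polynomial update time.

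\end{document}
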